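\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\rm(\roman*)}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bp}{\mathbf p}
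\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\LB}{\widetilde B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sB}{\mathsf B}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sm}{\mathsf m}
\newcommand{\PD}{\varrho}
\newcommand{\PBW}{\mathrm{PBW}}
\newcommand{\STR}{\mathrm{STR}}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ad}{Ad}

\title{Periodicity of quantum twist automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed piecewise-linear formula for the action of the quantum twist automorphism $\eta_w$ on the localized crystal, for all symmetrizable Kac--Moody types and all $w$. In finite type we show that the period of $\eta_w$ modulo frozen variables equals the order of the classical twist modulo the maximal torus. We determine this period for every maximal or self-opposite parabolic subgroup, and for the reduced powers of a bipartite Coxeter element. This proves both conjectures of Jung and Park, and settles all parabolic cases in types $B_n$, $C_n$, $D_{2k}$, $E_7$, $E_8$, $F_4$ and $G_2$.
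\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The \emph{twist} of a unipotent cell was introduced by Berenstein, Fomin and Zelevinsky (\cite{BFZ96,BZ97}) to solve factorization problems in total positivity. Kimura and Oya (\cite{KiOy21}) quantized it to an automorphism $\eta_w$ of the localized quantum unipotent coordinate ring of a Weyl group element $w$, and proved that $\eta_w$ permutes the upper global basis. Its inverse therefore induces a permutation $\cD_w$ of the \emph{localized crystal} $\LB(w)$. The \emph{periodicity} $\PD(w)$ is the order of $\cD_w$ modulo frozen variables.

Jung and Park (\cite[Theorem 3.3]{JP25}) expressed $\cD_w$ through two triangular matrices and the transition map $\psi_\bfi$ from PBW data to string data. Their theorem does not give a formula for $\psi_\bfi$. They computed $\PD(w)$ for the Grassmannians of type $A$ (\cite[Theorem 5.18]{JP25}) and made two conjectures. Conjecture 1 says that the element $x_t$ attached to a maximal parabolic subgroup has finite periodicity exactly when $t$ is minuscule or cominuscule, and predicts the values. Conjecture 2 predicts $\PD(c^m)$ for a bipartite Coxeter element $c$. Recently Jung (\cite{Jung26}) showed that $\cD_w$ is compatible with Kashiwara's similarity maps, and deduced the case $t=n$ of Conjecture 1 in types $B_n$ and $C_n$; see also \cite{JO26} for folding. For powers of Coxeter elements, upper bounds follow from Zamolodchikov periodicity (\cite{FZ03,Keller13}), in the geometric form given by Shen and Weng (\cite[Theorem 5.1]{SW21}; see also \cite{Mizuno26}).

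\smallskip

In this paper, we make the description of $\cD_w$ fully explicit, prove both conjectures, and extend the first one to a classification for all self-opposite parabolic subgroups.

We now describe the results. Let $\bfi=(i_1,\dots,i_\ell)$ be a reduced expression of $w$, in any symmetrizable type. For $y\in\R^\ell$ put $\mu_k=\max\{y_j\mid j\le k,\ i_j=i_1\}$, and define $\pi_\bfi$ recursively by
\[
\pi_\bfi(y)=\bigl(\mu_\ell,\ \pi_{(i_2,\dots,i_\ell)}(y')\bigr),\qquad
y'_k=y_k+\mu_k-\mu_{k-1}+a_{i_k,i_1}(\mu_\ell-\mu_k).
\]
Theorem \ref{Thm: formula} gives $\psi_\bfi$ in terms of $\pi_\bfi$, and shows that
\[
\PBW_\bfi(\cD_w(b))=\pi_\bfi\bigl(-\PBW_\bfi(b)\bigr)\qquad\text{for all }b\in\LB(w).
\]
For the longest element $w_\circ$ in finite type, formulas for the transition map go back to Berenstein and Zelevinsky (\cite{BZ01}), and its relation to Pitman transforms, of which $y\mapsto y'$ is an instance, appears in \cite{BBO09,Chhaibi}. Our proof uses only crystal operators.

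In finite type, Theorem \ref{Thm: order} identifies $\PD(w)$ with the order of the classical twist modulo the maximal torus. This turns periodicity into a question about flags. Theorem \ref{Thm: Coxeter} then proves Conjecture 2, including the types $E_7$ and $E_8$, which are not listed in it.

For a proper subset $J$ of the index set $I$, let $x_J=w_{\circ,J}w_\circ$. Theorem \ref{Thm: parabolic} determines $\PD(x_J)$ whenever $J$ is maximal or stable under $-w_\circ$. This contains Conjecture 1, and covers every $J$ if $w_\circ=-1$. Two identities drive the proof. For cominuscule $t$, the square of the twist is translation by $x_t^{-1}$ on $G/P$ modulo the torus; in type $A$ this is due to Marsh and Scott (\cite{MS16}). For self-opposite $J$, the twelfth power of the twist is conjugation by the square of the monodromy of a triple of parabolic subgroups. A formula for the differential of this monodromy gives a uniform criterion for infinite periodicity. We do not classify arbitrary $w$; the remaining parabolic cases are listed in Section \ref{Sec: further}.

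The paper is arranged as follows. Section \ref{Sec: prelim} collects the background, and Section \ref{Sec: formula} proves the closed formula. Section \ref{Sec: flags} passes from crystals to flags. Sections \ref{Sec: Coxeter} and \ref{Sec: parabolic} treat Coxeter elements and parabolic elements.

\subsection*{Convention}
\begin{enumerate}
\item Dynkin diagrams and roots are labelled as in \cite{Bourbaki}.
\item We write ${}^gx=gxg^{-1}$, and ${}^Tx$ for the set of $T$-conjugates of $x$.
\item A property holds for a \emph{general} point if it holds on a dense Zariski open set.
\end{enumerate}

\section{Preliminaries}\label{Sec: prelim}

\subsection{Localized crystals}
We follow the notation of \cite{JP25}. Let $\mathsf A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with $a_{ij}=\langle h_i,\al_j\rangle$ and Weyl group $W$. Let $w\in W$ have support $I$, and fix a reduced expression $\bfi=(i_1,\dots,i_\ell)$ of $w$. We call $i_k$ the \emph{colour} of $k$, and set $\bfi'=(i_2,\dots,i_\ell)$.

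The localized crystal $\LB(w)$ is obtained from $B(w)\subset B(\infty)$ by inverting the frozen elements $\mathsf c_j$ ($j\in I$), which have weights $w\Lambda_j-\Lambda_j$. The permutation $\cD_w$ negates weights. The periodicity $\PD(w)\in\Z_{>0}\cup\{\infty\}$ is the least $k$ such that $\cD_w^k(b)$ and $b$ differ by a Laurent monomial in the $\mathsf c_j$ for every $b$.

The string datum $\STR_\bfi(b)=(t_k)$ of $b\in B(w)$ is given by $t_k=\ep_{i_k}(\te_{i_{k-1}}^{t_{k-1}}\cdots\te_{i_1}^{t_1}b)$. Both $\STR_\bfi$ and the PBW datum $\PBW_\bfi$ extend to bijections $\LB(w)\to\Z^\ell$, and $\psi_\bfi=\STR_\bfi\circ\PBW_\bfi^{-1}$. Let $M_\bfi$ be the upper triangular matrix with entries $\langle h_{i_p},s_{i_{p+1}}\cdots s_{i_q}\Lambda_{i_q}\rangle$ for $p\le q$. Let $N_\bfi$ be the matrix whose inverse has $(p,q)$-entry $1$ if $p\le q$ and $i_p=i_q$, and $0$ otherwise. Put $\bp_j=(\delta_{i_k,j})_k$. Multiplication by $\mathsf c_j$ adds $\bp_j$ to $\PBW_\bfi$ and $M_\bfi N_\bfi\bp_j$ to $\STR_\bfi$.

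\begin{theorem}[{\cite[Theorem 3.3 (v)]{JP25}}]\label{Thm: JP}
We have $\STR_\bfi(\cD_w(b))=-M_\bfi N_\bfi\,\PBW_\bfi(b)$ for $b\in\LB(w)$.
\end{theorem}

We need two standard facts on $B(\infty)$. Extend $\bfi$ to an infinite sequence in which every index occurs infinitely often. For $b\in B(w)$ the extended string datum has $t_k=0$ for $k>\ell$ (\cite[Lemma 2.5]{JP25}). Set
\begin{equation}\label{Eq: sigma}
\sigma_k(t)=t_k+\sum_{j>k}a_{i_k,i_j}t_j.
\end{equation}
\begin{itemize}
\item[(K)] (\cite{K93,NZ97}) We have $\ep_i^*(b)=\max\{\sigma_k(t)\mid i_k=i\}$. The operator $\tf_i^*$ adds $1$ to $t_k$ at the smallest $k$ attaining this maximum. If $\ep_i^*(b)>0$, then $\te_i^*$ subtracts $1$ at the largest such $k$.
\item[(S)] (\cite{Saito94,Lusztig96}) For $b\in B(w)$ and $i=i_1$, put $b^\circ=\te_i^{*\max}b$ and $b'=(\tf_i^*)^{\varphi_i(b^\circ)}\te_i^{\max}b^\circ$. Then $b'\in B(s_iw)$, $\wt(b')=s_i\wt(b^\circ)$ and $\PBW_\bfi(b)=(\ep_i^*(b),\PBW_{\bfi'}(b'))$.
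\end{itemize}

\subsection{Unipotent cells}\label{Sec: cells}
Suppose that $\mathsf A$ is of finite type and rank $n$. Let $G$ be the complex adjoint group, with Lie algebra $\g$, root system $\Phi$ and opposite Borel subgroups $B_\pm=TN_\pm$. Put $\se_i(z)=\exp(ze_i)$ and $\sff_i(z)=\exp(zf_i)$. The transposition $g\mapsto g^{\mathsf T}$ is the anti-automorphism that fixes $T$ and exchanges $\se_i(z)$ and $\sff_i(z)$. Put $\omega(g)=(g^{\mathsf T})^{-1}$. This involution is inner if and only if $w_\circ=-1$. We write $*$ for the diagram automorphism $-w_\circ$, and $\dot w$ for a representative of $w$.

The unipotent cell $N^w=N_+\cap B_-\dot wB_-$ is smooth and irreducible. The classical twist $\eta\colon N^w\to N^w$ is defined by
\[
\eta(g)B_-=g^{\mathsf T}\dot wB_-.
\]
By \cite{BZ97} (see \cite{KiOy21} for this convention), $\eta$ is an automorphism, and
\[
\se_\bfi\colon(\C^\times)^\ell\to N^w,\qquad z\mapsto \se_{i_1}(z_1)\cdots\se_{i_\ell}(z_\ell)
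\]
is an open embedding. By the Chamber Ansatz of \cite{BZ97}, the character lattice of this torus has a basis consisting of regular functions on $N^w$.

The group $T$ acts freely on the torus by $z_k\mapsto\al_{i_k}(\tau)z_k$, and $\eta({}^\tau g)={}^{\tau^{-1}}\eta(g)$. Hence $\eta$ induces a birational map $\bar\eta$ of $\cX=(\C^\times)^\ell/T$. Putting $\zeta(g)=\omega(\eta(g))\in N_-$, we also have
\begin{equation}\label{Eq: square}
\zeta(g)B_+=g^{-1}\dot wB_+,\qquad \eta^2(g)B_-=\zeta(g)^{-1}\dot wB_-.
\end{equation}

\section{A closed formula for the twist}\label{Sec: formula}

In this section, $\mathsf A$ is an arbitrary symmetrizable generalized Cartan matrix.

\begin{lemma}\label{Lem: sigma}
The linear map $t\mapsto(\sigma_k(t))_{k\le\ell}$ is the inverse of $M_\bfi N_\bfi$.
\end{lemma}
\begin{proof}
Let $t$ be the $q$th column of $M_\bfi$. For $p\le q$ we have $s_{i_{p+1}}\cdots s_{i_q}\Lambda_{i_q}=\Lambda_{i_q}-\sum_{j>p}t_j\al_{i_j}$. Pairing with $h_{i_p}$ gives $\sigma_p(t)=\delta_{i_p,i_q}$. Also $\sigma_p(t)=0$ for $p>q$. Thus $\sigma M_\bfi=N_\bfi^{-1}$.
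\end{proof}

We write $\sigma_\bfi(b)=\sigma(\STR_\bfi(b))\in\Z^\ell$ for $b\in\LB(w)$.

\begin{definition}
Let $\bfi$ be any word, and $i=i_1$. For $y\in\R^\ell$ put
\begin{equation}\label{Eq: step}
\begin{aligned}
\mu_k&=\max\{y_j\mid j\le k,\ i_j=i\}&&(1\le k\le\ell),\\
y'_k&=y_k+\mu_k-\mu_{k-1}+a_{i_k,i}(\mu_\ell-\mu_k)&&(2\le k\le\ell).
\end{aligned}
\end{equation}
We define $\pi_\bfi\colon\R^\ell\to\R^\ell$ recursively by $\pi_\bfi(y)=(\mu_\ell,\pi_{\bfi'}(y'))$.
\end{definition}

Clearly $\pi_\bfi(y+e)=\pi_\bfi(y)+e$ for $e\in E:=\sum_j\R\bp_j$. Descending induction on $k$ gives
\[
2\mu_\ell-\mu_k=\max\bigl(\{\mu_\ell\}\cup\{y'_j\mid j>k,\ i_j=i\}\bigr).
\]
This recovers all $\mu_k$, and then $y$, from $(\mu_\ell,y')$. So $\pi_\bfi^{-1}$ is explicit as well.

\begin{theorem}\label{Thm: formula}
For every $b\in\LB(w)$, we have the following.
\begin{enumerate}
\item $\PBW_\bfi(b)=\pi_\bfi(\sigma_\bfi(b))$. Equivalently, $\psi_\bfi=M_\bfi N_\bfi\circ\pi_\bfi^{-1}$.
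\item $\sigma_\bfi(\cD_w(b))=-\pi_\bfi(\sigma_\bfi(b))$ and $\PBW_\bfi(\cD_w(b))=\pi_\bfi(-\PBW_\bfi(b))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{Thm: JP} and Lemma \ref{Lem: sigma} give $\sigma_\bfi(\cD_w(b))=-\PBW_\bfi(b)$, so (ii) follows from (i).

We prove (i) by induction on $\ell$, passing to the Cartan matrix of the support when necessary. Multiplication by $\mathsf c_j$ adds $\bp_j$ to both sides. So we may assume that $b\in B(w)$ and that $y=\sigma_\bfi(b)$ has nonnegative entries. Put $i=i_1$ and $t=\STR_\bfi(b)$. Then $\ep_i^*(b)=\mu_\ell$ by (K). By (S) and induction, it remains to prove $\sigma_{\bfi'}(b')=y'$.

The element $b^\flat=\te_i^{\max}b$ has string datum $(t_2,t_3,\dots)$. By (K), the operator $\te_i^*$ either changes only $t_1$, or acts on $(t_2,t_3,\dots)$ as $\te_i^*$ does. Hence $b'$ lies on the $\tf_i^*$-string through $b^\flat$. Comparing weights, we get
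\[
b'=(\tf_i^*)^rb^\flat,\qquad r=t_1+\mu_\ell+\langle h_i,\wt(b)\rangle=\mu_\ell-\mu_1.
\]
We claim that, for $1\le j\le r$, the $j$th application of $\tf_i^*$ acts at the position
\[
k(j)=\min\{k\mid\mu_k\ge\mu_\ell+1-j\}\ge2.
\]
This is clear for $j=1$. Suppose that the first $j-1$ applications acted at $k(1)\ge\dots\ge k(j-1)$. The maximum in (K) is now $\mu_\ell+j-1$, and it is attained at $k(j-1)$. At a position $2\le k<k(j-1)$ of colour $i$ the value of $\sigma_k$ is $y_k+2(j-1)$, where $y_k\le\mu_\ell+1-j$. So the smallest position attaining the maximum is $k(j)$, as claimed.

It follows that $b'$ has string datum $(t_k+\mu_k-\mu_{k-1})_{k\ge2}$. Substituting in \eqref{Eq: sigma} gives $\sigma_{\bfi'}(b')=y'$.
\end{proof}

\begin{example}
In type $A_3$, take $\bfi=(2,1,3,2)$ and $\PBW_\bfi(b)=(1,0,0,0)$. For $y=(-1,0,0,0)$ we have $\mu=(-1,-1,-1,0)$ and $y'=(-1,-1,1)$. Hence $\PBW_\bfi(\cD_w(b))=(0,-1,-1,1)$, in agreement with \cite[Section 3]{JP25}.
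\end{example}

For any word $\bfi$, let $\PD(\bfi)$ be the order of $-\pi_\bfi$ on $\R^\ell/E$.

\begin{corollary}\label{Cor: basic}\
\begin{enumerate}
\item If $\bfi$ is a reduced expression of $w$, then $\PD(w)=\PD(\bfi)$.
\item $\PD(\bfi)$ is unchanged when $\mathsf A$ is replaced by its transpose.
\item $\PD(\bfi)$ is unchanged when a letter occurring only once is deleted.
\item In finite type, if $w$ fixes a nonzero vector of $\R\Phi$, then $\PD(w)$ is even or infinite.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) This follows from Theorem \ref{Thm: formula}, since $\pi_\bfi$ is continuous and positively homogeneous.

(ii) If $d_ia_{ij}=d_ja_{ji}$ with $d_i>0$, then $y_k\mapsto d_{i_k}y_k$ intertwines the two recursions.

(iii) The step belonging to that letter changes no other coordinate. The other steps do not use its coordinate to compute the remaining ones.

(iv) The weights of $\LB(w)$ span $\R\Phi$, and frozen weights lie in $(w-1)\R\Phi$. As $\cD_w$ negates weights, an odd period forces $(w-1)\R\Phi=\R\Phi$.
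\end{proof}

\section{Twist automorphisms and flags}\label{Sec: flags}

From now on, $\mathsf A$ is of finite type.

\subsection{The order of the classical twist}
For $i=i_1$ and $z\in(\C^\times)^\ell$, put
\[
\Sigma_k=\sum_{j\le k,\ i_j=i}z_j,\qquad
z'_k=z_k\,\frac{\Sigma_k}{\Sigma_{k-1}}\Bigl(\frac{\Sigma_\ell}{\Sigma_k}\Bigr)^{a_{i,i_k}},\qquad
\Pi_\bfi(z)=(\Sigma_\ell,\Pi_{\bfi'}(z')).
\]
Since $\Sigma_\ell^2/\Sigma_k=\Sigma_\ell+\sum_{j>k,\,i_j=i}z'_j$, the map $\Pi_\bfi$ is birational over every field, and both $\Pi_\bfi$ and its inverse are subtraction-free. Its max-plus tropicalization is $\pi_\bfi$ for the transposed Cartan matrix.

\begin{lemma}\label{Lem: coordinates}
If $\Pi_\bfi(z)=(r_1,\dots,r_\ell)$, then $\eta(\se_\bfi(z))=\se_\bfi(r_1^{-1},\dots,r_\ell^{-1})$.
\end{lemma}
\begin{proof}
Write $h_i(\cdot)$ for the coroot cocharacter. In $SL_2$ one checks that
\[
\sff_i(\tfrac1s)\,\se_i(z)=\se_i(\tfrac{zs}{s+z})\,h_i(\tfrac s{s+z})\,\sff_i(\tfrac1{s+z}),
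\]
and that $\sff_i(-\frac1z)\se_i(z)\sff_i(-\frac1z)\in\dot s_iT$. Use the second relation for the first factor of $\se_\bfi(z)$. Then move $\sff_i$ to the right and the torus factors to the left. This gives
\[
\se_\bfi(z)\in\sff_i(z_1^{-1})\,\dot s_iT\,\se_{\bfi'}(z')\,\sff_i(\Sigma_\ell^{-1}).
\]
By induction, $\se_\bfi(z)\in(N_-\cap{}^{\dot w}N_+)\,\dot wT\,\sff_{i_\ell}(r_\ell^{-1})\cdots\sff_{i_1}(r_1^{-1})$. Now transpose and multiply by $\dot w$.
\end{proof}

The next theorem is an analogue of the synchronicity theorem for cluster patterns (\cite{Nakanishi21}). We give a direct proof, whose last step is a case of Newman's theorem (\cite{Newman31}).

\begin{theorem}\label{Thm: order}
The periodicity $\PD(w)$ is the order of $\bar\eta$. If $k$ is an even multiple of $\PD(w)$, then $\eta^k(g)\in{}^Tg$ for \emph{every} $g\in N^w$.
\end{theorem}
\begin{proof}
Let $\delta$ be the tropicalization of $\eta$. By Lemma \ref{Lem: coordinates} and Corollary \ref{Cor: basic} (i), (ii), its order on $\R^\ell/E$ is $\PD(w)$. So $\bar\eta^k=1$ implies $\PD(w)\mid k$. Conversely, assume $\PD(w)\mid k$.

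\textbf{Case 1.} Let $k$ be even. Then $\delta^k(y)=y+\lambda(y)$ for a map $\lambda\colon\R^\ell/E\to E$, and so $\delta^{-k}(y)=y-\lambda(y)$. Let $f$ be a character in the basis from Section \ref{Sec: cells}. The functions $f\circ\eta^{\pm k}$ are regular on $N^w$, so they are subtraction-free Laurent polynomials in $z$. Their tropicalizations $\langle f,y\pm\lambda(y)\rangle$ are the support functions of their Newton polytopes. Both are therefore convex, and hence linear. Thus every coordinate of $\eta^k$ is a Laurent monomial times a positive rational number. This number is a unit at every prime, because $\eta$ is birational over every $\mathbb F_p$. So it equals $1$.

Consequently $\eta^k(g)={}^{\tau(g)}g$ on $(\C^\times)^\ell$ for a $T$-invariant homomorphism $\tau\colon(\C^\times)^\ell\to T$. In particular $\bar\eta^k=1$. The function $F_i=\sum_{i_j=i}z_j$ is regular on $N^w$, and hence so is $F_i\circ\eta^{kr}=F_i\cdot\al_i(\tau)^r$ for all $r\in\Z$. Thus $\al_i(\tau)$ has no zeros or poles. So $\tau$ extends to $N^w$, and $\eta^k(g)={}^{\tau(g)}g$ holds everywhere.

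\textbf{Case 2.} Let $k$ be odd. Identify the positive real part of $\cX$ with $\R^\ell/E$ by logarithms. By Case 1, $\phi=\bar\eta^k$ is an analytic involution of this space. It is at bounded distance from its tropicalization, which is the identity. Hence $\phi_0=(\mathrm{id}+\phi)/2$ is a proper map of degree one, and $\phi_0\circ\phi=\phi_0$. If $\phi\ne\mathrm{id}$, its fixed set has measure zero. Then $\phi_0$ has a regular value on whose fibre $\phi$ acts freely. That fibre has even cardinality, a contradiction. So $\phi=\mathrm{id}$, and $\bar\eta^k=1$ by Zariski density.
\end{proof}

\begin{prop}\label{Prop: restriction}
Let $G'\subset G$ be a connected semisimple subgroup with a maximal torus $T'\subset T$, such that $B_\pm\cap G'$ are opposite Borel subgroups of $G'$. Suppose that $\dot w\in G'$ represents an element $w'$ of full support in the Weyl group of $(G',T')$. If $\PD(w)<\infty$, then $\PD(w')<\infty$.
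\end{prop}
\begin{proof}
The unipotent cell of $w'$ lies in $N^w$, and by \eqref{Eq: square} the squares of the two twists agree on it. Let $g$ be a general point of this cell, and $k=2\PD(w)$. By Theorem \ref{Thm: order}, $\eta^k(g)={}^\tau g$ with $\tau\in T$. Let $e'_j,h'_j,f'_j$ be Chevalley generators for $G'$. The element $\tau$ commutes with $T'$, and $\log g$ has a nonzero component along each $e'_j$. Since ${}^\tau g\in G'$, it follows that $\Ad\tau$ preserves $\C e'_j$. It fixes $h'_j$, so it preserves $\C f'_j$ by the uniqueness of the third member of an $\mathfrak{sl}_2$-triple. Hence $\tau$ acts on $G'$ as an element of $T'$. Apply Theorem \ref{Thm: order} to $G'$.
\end{proof}

\subsection{Chains of flags}
The description of the twist as a rotation follows the point of view of \cite{SW21}. Let $\mathcal B$ be the variety of Borel subgroups, and $O(v)=G\cdot(B_-,{}^{\dot v}B_-)$ for $v\in W$. Let $\mathbf v$ be the lift of $v$ to the braid group $\Br$, and $\Delta$ the lift of $w_\circ$. Put $\mathbf b=\mathbf w\Delta^2$.

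Given a factorization $\mathbf b=\mathbf v_1\cdots\mathbf v_d$, let $\cZ$ be the variety of chains $(\sB_j)_{j\in\Z/d}$ with $(\sB_{j-1},\sB_j)\in O(v_j)$. Chains of flags attached to a positive braid do not depend on its factorization, up to canonical isomorphism (\cite{Deligne97}). For any $\mathbf a\in\Br$ and large $r$, the braid $\mathbf b^r\mathbf a$ is a positive prefix of a power of $\mathbf b$. Repeating a chain periodically, we can therefore identify $\cZ$ with the set of families $(\sB_{\mathbf a})_{\mathbf a\in\Br}$ such that
\[
(\sB_{\mathbf a},\sB_{\mathbf a\mathbf v})\in O(v),\qquad \sB_{\mathbf b\mathbf a}=\sB_{\mathbf a}.
\]
The assignment $g\mapsto(\sB_1,\sB_{\mathbf w},\sB_{\mathbf w\Delta})=(B_-,{}^gB_-,B_+)$ identifies $\cZ$ with $G\times^TN^w$. So $G$ acts freely at a general point of $\cZ$, with birational quotient $\cX$.

\begin{lemma}\label{Lem: rotation}
The map $\bar\eta$ is induced by $(\sB_{\mathbf a})\mapsto(\omega(\sB_{\mathbf a\Delta^{-1}}))$. Consequently $\PD(w)$ depends only on the conjugacy class of $\mathbf w$ in $\Br$.
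\end{lemma}
\begin{proof}
The map preserves $\cZ$, because conjugation by $\Delta$ and $\omega$ both change relative positions by $*$. For the family of $g$ we have $(\sB_{\Delta^{-1}},\sB_{\mathbf w\Delta^{-1}},\sB_{\mathbf w})=(B_+,{}^{\dot w}B_+,{}^gB_-)$. Conjugating by $g^{-1}$ and applying $\omega$ gives $(B_-,{}^{g^{\mathsf T}\dot w}B_-,B_+)$, which is the triple of $\eta(g)$. If $\mathbf w'=\gamma^{-1}\mathbf w\gamma$, then $(\sB_{\mathbf a})\mapsto(\sB_{\gamma\mathbf a})$ is a $G$-equivariant isomorphism between the two varieties $\cZ$ which intertwines the two maps.
\end{proof}

Lower bounds for the order come from the following lemma. It uses Reeder's inequality (\cite[Theorem 1]{Reeder}): if $\theta$ is an automorphism of order $p$ of a simple Lie algebra $\g$, then $\dim\g^\theta\ge|\Phi|/p$.

\begin{lemma}\label{Lem: faithful}
Let $G$ be simple, and let $\mathbf b=\mathbf v_1\cdots\mathbf v_d$ with $\mathbf v_1\cdots\mathbf v_j=\Delta$ for some $j$. Let $p\mid d$ and $\epsilon\in\{1,\omega\}$, with $\epsilon^p$ inner. If $(\sB_j)\mapsto(\epsilon\sB_{j+d/p})$ preserves $\cZ$ and acts trivially on $\cX$, then $\ell(w)-n\le\ell(w)/p$.
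\end{lemma}
\begin{proof}
Let $\sB\in\cZ$ be general. There is $\theta\in G\epsilon$ such that $R\colon(\sB_j)\mapsto(\theta\sB_{j+d/p})$ fixes $\sB$. Then $\theta^p\in G$ fixes $\sB$, so $\theta^p=1$. The map $R$ acts by $\theta$ on $\g\subset T_\sB\cZ$, and trivially on the quotient, which has dimension $\ell(w)-n$.

Consider the $R$-equivariant sequence
\[
0\to T_\sB\cZ\to\bigoplus_jT_{(\sB_{j-1},\sB_j)}O(v_j)\to\bigoplus_jT_{\sB_j}\mathcal B\to0.
\]
It is exact. Indeed, a covector annihilating the image of the last map is an element of $\g$ lying in the nilradical of every $\sB_j$, and two of these flags are opposite. Since $R$ permutes the summands freely, its fixed space in $T_\sB\cZ$ has dimension $(\ell(w)+|\Phi|)/p$. Hence
\[
\ell(w)-n=\frac{\ell(w)+|\Phi|}p-\dim\g^\theta\le\frac{\ell(w)}p.\qedhere
\]
\end{proof}

\section{Periodicity for Coxeter elements}\label{Sec: Coxeter}

From now on, $G$ is simple, with Coxeter number $h$. Let $I=I_+\sqcup I_-$ be a bipartition of the Dynkin diagram, $c_\pm=\prod_{i\in I_\pm}s_i$ and $c=c_+c_-$. The following is \cite[Conjecture 2]{JP25}.

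\begin{theorem}\label{Thm: Coxeter}
For $2\le m\le h/2$, we have
\[
\PD(c^m)=\begin{cases}
h+2&\text{if $m=2$ and $w_\circ\ne-1$},\\
2(h+m)/\gcd(h,m)&\text{if $m>2$ and $w_\circ\ne-1$},\\
(h+2)/2&\text{if $m=2$ and $w_\circ=-1$},\\
(h+m)/\gcd(h/2,m)&\text{if $m>2$ and $w_\circ=-1$}.
\end{cases}
\]
\end{theorem}
\begin{proof}
\textbf{Case 1.} Let $m>2$. Both alternating products of $h$ factors $\mathbf c_\pm$ equal $\Delta$. So $\mathbf b$ is the alternating product of $d=2(h+m)$ factors, and $\bar\eta$ is induced by $(\sB_j)\mapsto(\omega\sB_{j-h})$. Thus the cyclic subgroup of $\Z/d\times\mathrm{Out}(G)$ generated by $(-h,\omega)$ acts on $\cX$. Its order is the claimed value, so it suffices to show that the kernel $K$ of this action is trivial.

Suppose that $\omega$ is outer and $(0,\omega)\in K$. Then $*$ preserves $I_\pm$. The pinned automorphism in $G\omega$ sends the ratio of the first two coordinates $z_k$ of colour $i$ to the same ratio for $i^*$. So it acts nontrivially on $\cX$, a contradiction. Hence $K$ embeds in $\Z/d$. If $|K|=p$, then $K$ is generated by some $(d/p,\epsilon)$ with $\epsilon^p$ inner. Lemma \ref{Lem: faithful} gives $m-1\le m/p$, so $p=1$.

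\textbf{Case 2.} Let $m=2$. Number $I_+$ before $I_-$, and take $\bfi=(1,\dots,n,1,\dots,n)$. Use the coordinates $v_j=y_{j+n}-y_j$ on $\R^{2n}/E$. After the $j$th step of the recursion, let $v_j$ denote instead the $j$th output minus the current $y_{j+n}$. By \eqref{Eq: step}, the step $p\le n$ acts by
\[
v_p\mapsto-v_p,\qquad v_j\mapsto v_j-a_{jp}\max(v_p,0)\quad(j\ne p).
\]
The last $n$ steps change nothing, and the final $v_j$ are the coordinates of $-\pi_\bfi(y)$. After negating the coordinates in $I_-$, we see that $-\pi_\bfi=\tau_+\tau_-$. Here $\tau_\pm$ replaces $v_j$ by $-v_j-\sum_{i\ne j}a_{ji}\max(v_i,0)$ for $j\in I_\pm$. These are the piecewise-linear involutions of Fomin and Zelevinsky. They are linear on the cones of the complete cluster fan, whose rays are the almost positive roots. On these roots $\tau_+\tau_-$ has order $(h+2)/2$ if $w_\circ=-1$, and $h+2$ otherwise (\cite[Theorems 1.10 and 2.6]{FZ03}).
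\end{proof}

The same method sharpens the $6$-periodicity of $\eta_{w_\circ}$ proved in \cite{KiOy21}.

\begin{prop}\label{Prop: longest}
Let $h>3$. Then $\PD(w_\circ)=3$ if $w_\circ=-1$, and $\PD(w_\circ)=6$ otherwise.
\end{prop}
\begin{proof}
Here $\mathbf b=\Delta^3$, and $\bar\eta$ is a rotation of three flags composed with $\omega$. So $\bar\eta^6=1$, and $\bar\eta^3=1$ if $w_\circ=-1$. As $\ell(w_\circ)=nh/2$, Lemma \ref{Lem: faithful} with $p=3$ shows that $\bar\eta^2\ne1$. If $w_\circ\ne-1$, then $\PD(w_\circ)$ is even by Corollary \ref{Cor: basic} (iv).
\end{proof}

\section{Periodicity for parabolic elements}\label{Sec: parabolic}

For $J\subsetneq I$, let $w_{\circ,J}$ be the longest element of $W_J$, and $\Phi_J$ the root system of $J$. The element $x_J=w_{\circ,J}w_\circ$ is the longest minimal coset representative for $W_J\backslash W$. It has full support, and its inversion set $\Phi^+\cap x_J\Phi^-$ is $\Phi^+\setminus\Phi_J$. We write $x_t=x_{I\setminus\{t\}}$.

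\begin{theorem}\label{Thm: parabolic}
Suppose that $|I\setminus J|=1$ or $J=J^*$. Then $\PD(x_J)$ is finite if and only if $I\setminus J$ appears in the following table, which gives its value.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|l|l|}\hline
\text{type}&I\setminus J&\PD(x_J)\\\hline
\text{not }A_1,A_2&I&3\text{ if }w_\circ=-1;\ \ 6\text{ otherwise}\\\hline
A_n&\{1\},\ \{n\}&1\\
A_n\ (n\ge3)&\{2\},\ \{n-1\}&2\text{ if }n=3;\ \ n+1\text{ if }n\ge4\\
A_n&\{t\},\ 2<t<n-1&2(n+1)/\gcd(n+1,t)\\
A_n\ (n\ge2)&\{1,n\}&2\\
A_{2m}\ (m\ge2)&\{m,m+1\}&4\\\hline
B_n,\ C_n&\{1\}&2\\
B_n,\ C_n&\{n\}&2\text{ if }n=2;\ \ 4\text{ if }n\ge3\\\hline
D_n&\{1\}&2\\
D_n\ (n\text{ even})&\{n-1\},\ \{n\}&2\text{ if }n=4;\ \ 4\text{ if }n\ge6\\
D_n\ (n\text{ odd})&\{n-1\},\ \{n\}&8\\
D_n\ (n\text{ even})&\{1,n-1\},\ \{1,n\},\ \{n-1,n\}&8\\
D_n\ (n\text{ odd})&\{n-1,n\}&4\\\hline
E_6&\{1\},\ \{6\}&6\\\hline
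E_7&\{7\}&4\\\hline
\end{array}
\]
Here $n\ge4$ in type $D_n$. In particular, \cite[Conjecture 1]{JP25} holds.
\end{theorem}

The first row is Proposition \ref{Prop: longest}, and the next three rows are \cite[Theorem 5.18]{JP25}. The rest of the proof occupies Sections \ref{Sec: square}--\ref{Sec: infinite}.

\subsection{The square of the twist}\label{Sec: square}
Put $w=x_J$. Let $P=LU_+\supset B_+$ be the parabolic subgroup of type $J$, and $U_-$ the opposite unipotent radical. The equation $gB_-=u\dot wB_-$ gives a $T$-equivariant isomorphism $g\mapsto u$ from $N^w$ to
\[
\Omega=\{u\in U_-\mid u\dot w\in N_+B_-\}.
\]
Define $\Theta(u)\in U_-$ by
\[
\Theta(u)P=\dot w^{-1}u^{-1}P,
\]
on the open set $\Omega'\subset U_-$ where this is possible. The map $\Theta$ sends $T$-orbits to $T$-orbits.

\begin{lemma}\label{Lem: Theta}
If $g\in N^w$ corresponds to $u$, then $u\in\Omega'$, and $\eta^2(g)$ corresponds to a $T$-conjugate of $\Theta(u)$.
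\end{lemma}
\begin{proof}
Write $g=u\dot wb$ with $b\in B_-$. Since ${}^{\dot w}B_-\subset P$, we have $uP=g\dot w^{-1}P$. Since ${}^{\dot w^{-1}}U_-\subset N_+$, the first equation in \eqref{Eq: square} gives $\zeta(g)^{-1}=\tau b$ with $\tau\in T$. By the second, the element $u'$ corresponding to $\eta^2(g)$ satisfies
\[
u'P=\eta^2(g)\dot w^{-1}P=\tau bP=\tau\dot w^{-1}u^{-1}gP=\tau\dot w^{-1}u^{-1}P.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem: conjugate}
If $w_\circ=-1$, then $\PD(x_J)$ depends only on the $W$-conjugacy class of $J$.
\end{lemma}
\begin{proof}
If $v\in W$ maps the simple roots of $J$ onto those of $J'$, then $\mathbf v$ conjugates the lift of $w_{\circ,J}$ to that of $w_{\circ,J'}$. As $\Delta$ is central, Lemma \ref{Lem: rotation} applies.
\end{proof}

\subsection{Cases of finite periodicity}\label{Sec: finite}
\subsubsection{Minuscule and cominuscule nodes}
By Corollary \ref{Cor: basic} (ii), we may assume that $t$ is cominuscule. Then $U_-$ is abelian, and inversion on $U_-$ is conjugation by an element of $T$. By Lemma \ref{Lem: Theta}, $\bar\eta^2$ is the action of $x_t^{-1}$ on the birational quotient $T\backslash G/P$.

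Let $t=1$ in type $B_n$ or $D_n$. Then $G/P$ is a quadric. In standard coordinates, its $T$-invariant rational functions are generated by the ratios of the products $p_jp_{-j}$. The element $x_1$ is a sign change, so it fixes them. Hence $\bar\eta^2=1$, and $\PD(x_1)=2$ by Corollary \ref{Cor: basic} (iv). By symmetry this also covers $t=2$ in type $C_2$ and $t=3,4$ in type $D_4$.

In the remaining cases outside type $A$, we claim that $W$ acts faithfully on $T\backslash G/P$. For $\mu\in W\Lambda_t$, let $p_\mu$ be the extremal Pl\"ucker coordinate. The $p_\mu$ define distinct prime divisors, being translates of the Schubert divisor. Choose orthogonal long roots $\al,\beta\in\Phi^+\setminus\Phi_J$. The function
\[
p_{\Lambda_t}\,p_{\Lambda_t-\al-\beta}\big/p_{\Lambda_t-\al}\,p_{\Lambda_t-\beta}
\]
is $T$-invariant. An element of $W$ that fixes it preserves its divisor of zeros, and so fixes $\nu=2\Lambda_t-\al-\beta$. The kernel of the action is normal, so it fixes $W\nu$ pointwise. Normalize long roots to have square length $2$. Then $|\Lambda_t|^2$ is $n/2$, $n/4$, $4/3$, $3/2$ in types $C_n$ ($n\ge3$), $D_n$ ($n\ge5$), $E_6$, $E_7$. This is never $1$, so $\nu\ne0$, and the claim follows.

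Thus $\bar\eta^2$ has the same order as $x_t$. The element $x_t$ acts as a symmetry of the extended Dynkin diagram (\cite[VI, \S2.3]{Bourbaki}). Its order is $2$ in types $C_n$, $D_{2k}$ and $E_7$, is $4$ in type $D_{2k+1}$, and is $3$ in type $E_6$. In type $E_6$ it fixes $\al_4$, so $\PD(x_t)$ is even. In every case $\PD(x_t)$ is twice the order of $x_t$.

\subsubsection{Pairs of nodes}
In type $A_n$ with $I\setminus J=\{1,n\}$, the word $(1,\dots,n,\dots,1)$ is a reduced expression of $x_J$. The same word represents $x_1$ in type $B_n$. Deleting the letter $n$ from both, we get $\PD(x_J)=2$ by Corollary \ref{Cor: basic} (iii).

Next consider $x_{m+1}$ in type $A_{2m+1}$ and $x_{n+1}$ in type $D_{n+1}$. The first exchanges $e_j$ and $e_{j+m+1}$. The second sends $e_j$ to $\pm e_{n+2-j}$, with the minus sign for $j\le n$. The letter $1$ occurs once in their reduced expressions given in \cite[Section 4]{JP25}. Write the element as $vs_1v'$ accordingly. Then $vv'$ is obtained from it by skipping $e_1$ in its cycle. So $vv'$ is $x_J$ for $I\setminus J=\{m,m+1\}$ in type $A_{2m}$, or for $I\setminus J=\{n-1,n\}$ in type $D_n$. The lengths of these elements are $(m+1)^2-1$ and $\binom{n+1}2-1$, so the shortened words are reduced. Corollary \ref{Cor: basic} (iii) gives the stated values.

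Finally, in type $D_n$ with $n$ even, the complements of $\{1,n\}$ and $\{1,n-1\}$ are $W$-conjugate to the complement of $\{n-1,n\}$. Lemma \ref{Lem: conjugate} completes the table.

\subsection{Monodromy of triples}\label{Sec: monodromy}
In this subsection we assume $w_\circ=-1$. Then $w=-w_{\circ,J}$ is an involution. Its representative $\dot w$ normalizes $L$ and $B_\pm\cap L$, and exchanges $U_+$ and $U_-$. Hence $\Omega'$ consists of those $u_0\in U_-$ for which there is a relation
\begin{equation}\label{Eq: Stokes}
u_0u_1u_2\sm=1,\qquad u_1\in U_+,\quad u_2\in U_-,\quad \sm\in\dot wL.
\end{equation}
The relation is unique, and $u_1={}^{\dot w}\Theta(u_0)$. We call $\sm=\sm(u_0)$ the \emph{monodromy} of $u_0$. The set $\Omega'$ is $L$-stable, and $\sm$ is $L$-equivariant. So the stabilizer $S_u\subset L$ of $u\in\Omega'$ commutes with $\sm(u)$. Let $\fs_u\subset\fl$ be its Lie algebra.

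Equation \eqref{Eq: Stokes} is a relation between Stokes data. Part (ii) below is the rank formula for a moment map familiar from that setting (\cite{Boalch14}).

\begin{lemma}\label{Lem: monodromy}
Let $u\in\Omega'$ and $\sm=\sm(u)$.
\begin{enumerate}
\item For $k\ge0$, $\Theta^{6k}(u)$ is a $T$-conjugate of ${}^{\sm^{2k}}u$.
\item The image of $(d\sm)\sm^{-1}$ at $u$ is the orthogonal complement of $\fs_u$ in $\fl$ for the Killing form of $\g$.
\item For general $l\in L$, we have ${}^lu\in\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $u_0=u$ and $u_{j+3}={}^\sm u_j$. Then $u_ju_{j+1}u_{j+2}\sm=1$ for all $j$. Conjugating this by $\dot w^{-j}$ gives a relation of the form \eqref{Eq: Stokes}. By induction, $\Theta^j(u)={}^{\dot w^{-j}}u_j$. Take $j=6k$, and note that $\dot w^2\in T$.

(ii) Write $u^{-1}=u_1\sm u'$ with $u'\in U_+$. Differentiating shows that the image is the projection of $\Ad(u_1^{-1})\fu_-$ to $\fl$ along $\fu_+\oplus\fu_-$. So $Y\in\fl$ is orthogonal to the image if and only if $\Ad(u_1)Y\in\fl\oplus\fu_-$. Since $\Ad(u_1)Y\in Y+\fu_+$, this means $\Ad(u_1)Y=Y$. The map $u\mapsto u_1$ is injective and $L$-equivariant, so this says $Y\in\fs_u$.

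(iii) We have ${}^lu\cdot\dot w\in U_+(l\sm^{-1}l^{-1}\dot w)U_-$. This lies in $N_+B_-$ when ${}^{l^{-1}}(B_+\cap L)$ is opposite in $L$ to the $\sm^{-1}$-conjugate of ${}^{l^{-1}}(B_-\cap L)$. That holds for general $l$, because the pairs of opposite Borel subgroups of $L$ form a dense orbit.
\end{proof}

For a root $\beta$, put $\bar\beta=\beta+w\beta=\beta-w_{\circ,J}\beta\in\R\Phi_J$. Note that $\bar\beta\ne0$ for $\beta\in\Phi_J$, since $w$ preserves $\Phi_J\cap\Phi^+$. Given a root $\al$ with $\bar\al\ne0$, set
\[
\Psi=\{\beta\in\Phi\mid\bar\beta\in\R\bar\al\}.
\]
Let $\fk$ be the semisimple subalgebra with root system $\Psi\cap\Phi_J$. Let $\fu_\Psi$ be the sum of the root spaces of $\fu_-$ with roots in $\Psi$. We call $\al$ an \emph{obstruction} if a general vector of $\fu_\Psi$ has zero stabilizer in $\fk$. This includes the case $\fk=0$.

\begin{prop}\label{Prop: obstruction}
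If there is an obstruction, then $\PD(x_J)=\infty$.
\end{prop}
\begin{proof}
Let $G'$ be the semisimple subgroup with root system $\Psi$, and put $L'=L\cap G'$ and $U'=U_-\cap G'$. The involution $w$ is a product of reflections in roots that it negates, and these lie in $\Psi$. So we may take $\dot w\in G'$, of finite order. Let $\xi$ be a cocharacter of $T\cap G'$ proportional to $\bar\al$. It spans the $w$-fixed part of the Lie algebra of $T\cap G'$. The construction \eqref{Eq: Stokes} restricts to $G'$, and Lemma \ref{Lem: monodromy} (ii) holds there with the same proof.

\textbf{Step 1.} A general $u\in U'$ has zero stabilizer in $\fl'$. Indeed, this stabilizer is centralized by $\sm(u)$, so its projection to the centre of $\fl'$ is fixed by $w$. If $\fk\ne0$, then $\xi\in\fk$, so that projection vanishes, and the hypothesis applies. If $\fk=0$, the stabilizer lies in $\C\xi$, which acts nontrivially on $\fu_\Psi$.

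Hence $\sm\colon U'\cap\Omega'\to\dot wL'$ is a submersion on a dense $L'$-stable open set. For general $z$, the semisimple element $\dot w\xi(z)$ has fixed space $\C\xi$ in $\fl'$. So the $L'$-conjugates of the elements $\dot w\xi(z)$ are dense in $\dot wL'$. We can therefore choose a point of submersion $u$ with $\sm(u)=\dot w\xi(z)$, where $z$ is not a root of unity. Lemma \ref{Lem: monodromy} (ii), now for $G$, gives
\begin{equation}\label{Eq: orthogonal}
\xi\perp\fs_u.
\end{equation}

\textbf{Step 2.} Suppose $\PD(w)<\infty$. Choose a multiple $k$ of $\PD(w)$ with $\dot w^{2k}=1$. Then $\tau=\sm(u)^{2k}=\xi(z^{2k})$ generates a dense subgroup of $\xi(\C^\times)$. Let $l\in L$ be general, so that ${}^lu\in\Omega$. By Theorem \ref{Thm: order} and Lemma \ref{Lem: Theta}, $\Theta^{6k}({}^lu)$ is $T$-conjugate to ${}^lu$. By Lemma \ref{Lem: monodromy} (i), it is $T$-conjugate to ${}^{l\tau}u$. Hence
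\[
\tau=l^{-1}\tau_1l\cdot s\qquad\text{with }\tau_1\in T,\ s\in S_u.
\]
As $s$ commutes with $\tau$, the element $l^{-1}\tau_1l$ centralizes $\xi$. So $\tau_1$ fixes the general point $lQ$ of $L/Q$, where $Q$ is the parabolic subgroup of $L$ defined by $\xi$. It follows that $\beta(\tau_1)=1$ for every $\beta\in\Phi_J$ not orthogonal to $\xi$.

Let $\fl_\xi$ be the sum of the simple factors of $\fl$ in which $\xi$ has a nonzero component. The roots just mentioned generate the root lattice of $\fl_\xi$. So $\tau_1$ lies in the centralizer $C$ of $\fl_\xi$, which is a closed normal subgroup of $L$. Thus $\tau\in CS_u$, and so $\xi\in\operatorname{Lie}(C)+\fs_u$. But $\xi\in\fl_\xi$ is orthogonal to $\operatorname{Lie}(C)$. With \eqref{Eq: orthogonal} we obtain $(\xi,\xi)=0$, which is absurd.
\end{proof}

\subsection{Cases of infinite periodicity}\label{Sec: infinite}
Let $J$ be as in Theorem \ref{Thm: parabolic}, but not in the table. In particular $J\ne\emptyset$.

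\subsubsection{Types with $w_\circ=-1$}
We exhibit an obstruction. By Corollary \ref{Cor: basic} (ii), we may omit type $C_n$ and exchange long and short roots in types $F_4$ and $G_2$. By Lemma \ref{Lem: conjugate}, we may replace $J$ by a conjugate. Elementary linear algebra shows that a general vector has zero stabilizer in each of the following modules, and hence in any module containing one of them:
\begin{itemize}
\item two copies of $\C^2$ for $\mathfrak{sl}_2$;
\item four modules, each $\C^3$ or its dual, for $\mathfrak{sl}_3$;
\item $r-1$ copies of $\C^r$ for $\mathfrak{so}_r$, with $r=3,4$.
\end{itemize}

\textbf{Case 1.} $J$ is disconnected. Take two components of $J$ at minimal distance, and let $\al$ be the sum of the simple roots strictly between them. Its projection to the span of each of the two components is nonzero and antidominant. So $\bar\al$ has a nonzero projection to both. For $\beta\in\Phi_J$, the vector $\bar\beta$ lies in the span of one component. Hence $\fk=0$.

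\textbf{Case 2.} $J$ is of type $A_{a-1}$ with long roots. In type $D_n$, the set $\{n-2,n-1,n\}$ is left to Case 3. Let $\al$ be the highest root of $J$. Then $\fk=\mathfrak{sl}_2$ for even $a$, and $\fk=\mathfrak{sl}_3$ for odd $a$. Up to duality, each $\mathfrak{sl}_a$-constituent $\C^a$ of $\fu_-$ contributes a natural $\fk$-module to $\fu_\Psi$. For odd $a$, so does each constituent $\bigwedge^2\C^a$. We count constituents up to duality.
\begin{itemize}
\item In type $B_n$ there are $2(n-a)+1$ copies of $\C^a$ and a further constituent $\bigwedge^2\C^a$. So $\al$ is an obstruction for $a\le n-1$.
\item In type $D_n$ there are at least $2(n-a)$ copies of $\C^a$. So $\al$ is an obstruction for $a\le n-2$.
\item In type $G_2$ there are two copies of $\C^2$. In type $F_4$ there are $7$ copies for $a=2$, and $6$ for $a=3$.
\item In type $E_7$ there are $16,15,8,4$ copies for $a=2,3,4,5$. In type $E_8$ there are at least as many.
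\end{itemize}
The omitted values of $a$ in types $B_n$ and $D_n$ are in the table.

In types $E_7$ and $E_8$ with $a\ge6$, the set $J$ is conjugate to $\{1,3,4,\dots,a\}$, except for $\{2,4,5,6,7\}$ in type $E_7$, which is treated in Case 5. Take $\al=\al_2$ instead. In the standard coordinates of $A_{a-1}$, the vector $\bar\al$ has six nonzero entries. For $\beta\in\Phi_J$, the vector $\bar\beta$ has at most four. Hence $\fk=0$.

\textbf{Case 3.} $J$ consists of the last $r$ nodes, with $1\le r\le n-2$ in type $B_n$, or $3\le r\le n-2$ in type $D_n$. The value $r=n-1$ is in the table. In type $B_n$, take $\al=e_n$. Then $\fk=\mathfrak{so}_3$, and $\fu_\Psi$ contains $n-r\ge2$ copies of $\C^3$. In type $D_n$, take $\al=e_1+e_{n-1}$, so that $\bar\al=2e_{n-1}$. If $r$ is even, then $\fk=0$. If $r$ is odd, then $\fk=\mathfrak{so}_4$, and $\fu_\Psi$ contains $n-r\ge3$ copies of $\C^4$.

\textbf{Case 4.} $J$ is of type $D_r$ ($r\ge4$) or $E_7$ inside type $E$, or of type $B_3$ or $C_3$ inside $F_4$. Take a simple root $\al$ adjacent to $J$; for $D_r$, choose one adjacent to a half-spin node. For $E_7$, the vector $\bar\al$ is a multiple of the minuscule weight, which is not proportional to a root. In the other cases $\bar\al$ has at least three nonzero standard coordinates, whereas $\bar\beta$ has at most two for $\beta\in\Phi_J$. Hence $\fk=0$.

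\textbf{Case 5.} Three sets remain, since $E_6\subset E_7$ is in the table. For $B_2\subset F_4$, take a short root $\al\in\Phi_J$. Then $\fk=\mathfrak{so}_3$. The module $\fu_-$ contains two copies of $\C^5$, each of which contributes a copy of $\C^3$ to $\fu_\Psi$.

For $J=\{2,4,5,6,7\}$ in $E_7$, the module $\fu_-$ has three constituents $\bigwedge^2\C^6$, up to duality. For $E_6\subset E_8$ it has three constituents of dimension $27$. In both cases take the simple root $\al$ adjacent to $J$. Then $-\bar\al=\beta+w\beta$ for a unique pair $\{\beta,w\beta\}$ of orthogonal roots of $J$, and $\fk=\mathfrak{sl}_2\oplus\mathfrak{sl}_2=\mathfrak{so}_4$. The highest weight of each constituent pairs to $1$ with both $\beta$ and $w\beta$. So each contributes a copy of $\C^4$ to $\fu_\Psi$.

\subsubsection{Types with $w_\circ\ne-1$, and $J=J^*$}
Let $G'$ be the identity component of the fixed subgroup of the pinned automorphism inducing $*$. For $G$ of type $A_{2m-1}$, $A_{2m}$, $D_{2m+1}$, $E_6$, it has type $C_m$, $B_m$, $B_{2m}$, $F_4$. The element $x_J$ corresponds to $x_{J'}$, where $J'$ is the set of $*$-orbits in $J$.

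If $\PD(x_J)<\infty$, then $\PD(x_{J'})<\infty$ by Proposition \ref{Prop: restriction}. By the cases already proved, $G'$ is of type $B$ or $C$, and $J'$ is the complement of an end node. So $I\setminus J$ is $\{1,n\}$, $\{m\}$ or $\{m,m+1\}$ in type $A$, or is $\{1\}$ or $\{n-1,n\}$ in type $D$. All these sets are in the table.

\subsubsection{The nodes $3$ and $5$ of $E_6$}
These are the only maximal subsets left, and they are exchanged by $*$. The group $E_6$ contains a subgroup $G'$ of type $A_2\times G_2$ with
\[
\g=\mathfrak{sl}_3\oplus\g_2\oplus(\mathfrak{sl}_3\otimes\C^7)
\]
(\cite{Dynkin52}). A maximal torus $T'$ of $G'$ has a zero weight space of dimension $6$. So its centralizer $T$ is a maximal torus of $G$.

Let $\gamma_1,\gamma_2$ be simple roots of $A_2$. Write the long roots of $G_2$ as $\pm2p$, $\pm p\pm3q$, and the short roots as $\pm2q$, $\pm p\pm q$. The short roots are the nonzero weights of $\C^7$. Define $\lambda,\nu\in\operatorname{Lie}(T')$ by
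\[
(\gamma_1,\gamma_2,p,q)(\lambda)=(1,0,1,0),\qquad(\gamma_1,\gamma_2,p,q)(\nu)=(2,2,3,\epsilon),
\]
where $\epsilon>0$ is small. Then $\nu$ is regular in $\g$, and we use it to define $B_\pm$. Put $w'=s_{\gamma_1}s_{\gamma_2}s_{2p}$, so that $w'\nu=\nu-6\lambda$. A representative of $w'$ normalizes $T$, and so defines an element $w\in W$.

For the roots $\beta$ of $\g$ with $\beta(\lambda)>0$, the pair $(\beta(\lambda),\beta(\nu))$ is, up to $O(\epsilon)$, one of
\[
(1,1),\ (1,2),\ (1,3),\ (1,4),\ (1,5),\ (2,5),\ (2,6),\ (2,7).
\]
Thus $0<\beta(\nu)<6\beta(\lambda)$. Hence $\lambda$ is dominant, and the inversion set of $w$ is $\{\beta\mid\beta(\lambda)>0\}$. The three summands of $\g$ contribute $2$, $5$ and $18$ such roots. So $w=x_J$ for a subset $J$ with $36-25=11$ positive roots. This forces $w=x_3$ or $w=x_5$.

On the other hand, $s_{2p}$ is the element $x_{J'}$ of $G_2$ for the short simple root $2q$, which has infinite periodicity by Case 2. So $\PD(w')=\infty$, and $\PD(w)=\infty$ by Proposition \ref{Prop: restriction}. This completes the proof of Theorem \ref{Thm: parabolic}.\qed

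\subsection{Further remarks}\label{Sec: further}
Theorem \ref{Thm: parabolic} agrees with the tables of \cite[Section 5.2.3]{JP25}, with one exception. In type $A_6$ it gives $\PD(x_J)=4$ for $J=\{1,2,5,6\}$, which is missing from Table 3 there. That table assigns the value $4$ to $\{1,2,4,5\}$ but omits its mirror image $\{2,3,5,6\}$, so the entry appears to be a misprint.

The parabolic cases not covered by Theorem \ref{Thm: parabolic} are the non-maximal subsets $J\ne J^*$ in types $A_n$, $D_{2k+1}$ and $E_6$. Theorems \ref{Thm: formula} and \ref{Thm: order}, Proposition \ref{Prop: restriction} and Lemma \ref{Lem: Theta} apply to them. However, $\dot w$ does not normalize $L$ in these cases, so the monodromy of Section \ref{Sec: monodromy} is not defined. We leave open their classification, and that of all $w$ with $\PD(w)<\infty$.

\end{document}
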